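\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\im}{im}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{The Maximal $\{K_4,K_{3,3}\}$-Matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the matroids on $E(K_n)$ in which all copies of $K_4$ and $K_{3,3}$ are circuits. Jackson and Tanigawa proved that this family has a unique maximal member in the weak order if and only if an explicit upper bound on its rank functions is submodular, and left open whether either statement holds. We prove that both hold for every $n$, and likewise for $K_{3,3}$-matroids on $K_{m,n}$. In particular, any two uniform matroids of corank two have a freest tensor product. We also show that uniqueness fails for the analogous hyperconnectivity and birigidity families in every higher dimension.
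\end{abstract}

\section{Introduction}

\subsection{The unique maximality problem}

Fix a finite set $E$ and a family $\cX$ of its subsets. An \emph{$\cX$-matroid} is a matroid on $E$ which has every member of $\cX$ among its circuits. These matroids are compared by the \emph{weak order}: $\cM\preceq\cN$ if all independent sets of $\cM$ are independent in $\cN$. A sequence $(X_1,\dots,X_k)$ of members of $\cX$, possibly empty, is \emph{proper} if each $X_i$ has an element outside $X_1\cup\dots\cup X_{i-1}$. For $G\subseteq E$ put
\[
\val_\cX(G)=\min\{|G\cup X_1\cup\dots\cup X_k|-k:\ (X_1,\dots,X_k)\text{ is proper}\}.
\]

\begin{lemma}[{\cite[Lemma 3.3]{CJT2}, \cite[Lemma 1.1]{JT}}]\label{lem:upper}
Every $\cX$-matroid $\cM$ satisfies $r_\cM\le\val_\cX$.
\end{lemma}

Jackson and Tanigawa \cite{JT} deduced that, if some $\cX$-matroid exists and $\val_\cX$ is submodular, then $\val_\cX$ is the rank function of the unique maximal $\cX$-matroid. They conjectured that uniqueness also implies submodularity; for general families this is false \cite{LM}. When $E$ is the edge set of a graph we specify $\cX$ by a list of graphs, meaning the family of all their copies.

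Submodularity is usually proved by identifying $\val_\cX$ with the rank function of a matroid that is already known. This is done for several count matroids in \cite{JT}, and for $K_5$-matroids by Clinch, Jackson and Tanigawa \cite{CJT1,CJT2}, using the $C^1_2$-cofactor matroid. This paper treats two families for which the natural candidate is known to be the wrong one.

\subsection{Hyperconnectivity and birigidity}

Kalai's hyperconnectivity matroid $\cH^d_n$ \cite{K} is a $\{K_{d+2},K_{d+1,d+1}\}$-matroid on $K_n$. The birigidity matroid $\cR^{k,\ell}_{m,n}$ of Kalai, Nevo and Novik \cite{KNN} is a \emph{rooted} $K_{k+1,\ell+1}$-matroid on $K_{m,n}$, meaning that the copies with $k+1$ vertices on the side of size $m$ are circuits. Both matroids arise in low rank matrix completion. Jackson and Tanigawa conjectured that each is the unique maximal element of its poset, and proved this for $d=1$ and for $\min\{k,\ell\}=1$. For the next cases, $d=2$ and $k=\ell=2$, they showed that a unique maximal matroid exists if and only if $\val_\cX$ is submodular \cite[Theorems 6.5 and 6.9]{JT}.

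The conjectured descriptions have since been refuted. Bulavka and Tancer \cite{BT} showed that $\cH_n^d$ is not the unique maximal element when $d\ge3$, and Tyomkyn \cite{T} showed that $\cH^2_{17}$ and $\cR^{2,2}_{9,9}$ are not even maximal. Both papers leave open the possibility that some other matroid is the unique maximal one. We prove that this is what happens in dimension two, so that the equivalent statements of Jackson and Tanigawa are true.

Put $c(X)=3$ if $X$ is a complete graph on at least three vertices and $c(X)=4$ if $X$ is complete bipartite. A \emph{body} of a graph $F$ is a maximal member of the family consisting of the complete subgraphs of $F$ with at least four vertices and the complete bipartite subgraphs of $F$ with at least three vertices on each side.

\begin{theorem}\label{thm:main}
For every $n\ge 2$, the function $\val_{\{K_4,K_{3,3}\}}$ is submodular on $E(K_n)$, and it is the rank function of the unique maximal $\{K_4,K_{3,3}\}$-matroid on $K_n$. Each flat $F$ of this matroid has rank
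\begin{equation}\label{eq:flatrank}
|F|-\sum_{X}\bigl(|X|-2|V(X)|+c(X)\bigr),
\end{equation}
where $X$ runs over the edge sets of the bodies of $F$.
\end{theorem}

\begin{theorem}\label{thm:bip}
For all $m,n\ge3$, the function $\val_{K_{3,3}}$ is submodular on $E(K_{m,n})$, and it is the rank function of the unique maximal $K_{3,3}$-matroid on $K_{m,n}$. This matroid has rank $2m+2n-4$.
\end{theorem}

By duality, Theorem~\ref{thm:bip} gives a positive answer to Mason's question \cite{M} on freest tensor products for uniform matroids of corank two; see Corollary~\ref{cor:mason}. It follows from \cite{T0,T} that the maximal $K_{3,3}$-matroid on $K_{9,9}$ is not representable over any field.

Neither theorem extends to a higher dimension, or to the family $\{K_5,K_{3,3}\}$ which is associated in \cite{JT} with symmetric matrices of rank two.

\begin{theorem}\label{thm:neg}
Each of the following posets has at least two maximal elements:
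\begin{enumerate}
\item[(a)] the rooted $K_{k+1,\ell+1}$-matroids on $K_{m,n}$, for $k\ge2$, $\ell\ge3$, $m\ge k+5$ and $n\ge\ell+7$;
\item[(b)] the $\{K_{d+2},K_{d+1,d+1}\}$-matroids on $K_n$, for $d\ge3$ and $n\ge 2d+12$;
\item[(c)] the $\{K_5,K_{3,3}\}$-matroids on $K_n$, for $n\ge9$.
\end{enumerate}
\end{theorem}

Together with the cases settled in \cite{JT}, these results solve the unique maximality problem for both series on all large ground sets. The hyperconnectivity poset has a unique maximal element exactly when $d\le2$. The birigidity poset has one exactly when $\min\{k,\ell\}=1$ or $k=\ell=2$.

\subsection{Stress spaces}

Our proof uses the matrix which represents $\cH_n^2$, but only some of its row dependencies. For a graph $F$, let $\Omega(F)$ be the space spanned by the dependencies on the copies of $K_4$ and $K_{3,3}$ in $F$. We will see that $\val_\cX(G)$ is the minimum of $|F|-\dim\Omega(F)$ over $F\supseteq G$. Submodularity then follows from the identity
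\[
\Omega(F)\cap\Omega(F')=\Omega(F\cap F')
\]
for maximal minimisers $F$ and $F'$. In Section~\ref{sec:closed} we decompose $\Omega(F)$ as a direct sum over complete and complete bipartite subgraphs. In Section~\ref{sec:main} we show that a failure of the identity would force these subgraphs to overlap in a pattern which can be excluded by an Euler characteristic argument. Section~\ref{sec:neg} contains the proof of Theorem~\ref{thm:neg}.

\medskip

We use the following notation. A graph is identified with its edge set unless its vertex set is specified, and $V(F)$ is the set of vertices incident with $F$. We write $F[U]$ for the set of edges of $F$ with both ends in $U$, and $N_F[v]$ for the set consisting of $v$ and its neighbours in $F$. The complete graph on $A$ is $K(A)$, and the complete bipartite graph with sides $A$ and $B$ is $K(A;B)$. In Sections~\ref{sec:closed} and~\ref{sec:main}, all graphs are subgraphs of $K_n=K(V)$ and $\cX=\{K_4,K_{3,3}\}$.

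\section{Stresses and Closed Graphs}\label{sec:closed}

\subsection{Triple spaces}

Let $\F=\mathbb Q(x_v:v\in V)$, where the $x_v$ are indeterminates. Give $\F^V$ its standard basis $(e_v)$ and standard bilinear form, and let $x=(x_v)_{v\in V}$ and $\one=(1)_{v\in V}$. For $A\subseteq V$, let $\F^A$ be the space of vectors supported on $A$ and put
\[
S(A)=\{s\in\F^A:\langle s,\one\rangle=\langle s,x\rangle=0\}.
\]
This space has dimension $\max\{|A|-2,0\}$, and each of its nonzero vectors has at least three nonzero entries. For distinct $a,b\in A$ it is spanned by the spaces $S(\{a,b,v\})$ with $v\in A$. A vector is orthogonal to $S(A)$ if and only if it agrees on $A$ with a linear combination of $\one$ and $x$.

A \emph{triple space} is a sum $T$ of spaces of the form $S(A)$. A \emph{line} of $T$ is a maximal set $L$ with $|L|\ge3$ and $S(L)\subseteq T$. A set $N\subseteq V$ is \emph{$T$-saturated} if no vector in $T$ has exactly one nonzero entry outside $N$. The next lemma belongs to the theory of liftings of generic pictures developed by Whiteley \cite{W}. We give a direct proof.

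\begin{lemma}\label{lem:lines}
Let $T$ be a triple space.
\begin{enumerate}
\item[(a)] Distinct lines share at most one vertex, and $T=\bigoplus_L S(L)$, where $L$ runs over the lines.
\item[(b)] If $N$ is $T$-saturated, then $N$ contains every line which has two vertices in $N$, and $T\cap\F^N=\bigoplus_{L\subseteq N}S(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $T=\sum_LS(L)$. Each $y\in T^\perp$ agrees on each line $L$ with $a_L\one+b_Lx$ for unique $a_L,b_L\in\F$. Let $t=\sum_Lt_L$ with $t_L\in S(L)$, and let $\partial_w$ denote entrywise differentiation with respect to $x_w$. Differentiating the equations which define $S(L)$ gives $\langle\partial_wt_L,\one\rangle=0$ and $\langle\partial_wt_L,x\rangle=-t_L(w)$. Hence
\begin{equation}\label{eq:diff}
\langle\partial_wt,y\rangle=-\sum_Lb_L\,t_L(w)\qquad(w\in V).
\end{equation}

(a) For distinct lines $L,L'$, some $y\in T^\perp$ has $(a_L,b_L)\ne(a_{L'},b_{L'})$, since otherwise $S(L\cup L')\subseteq T^{\perp\perp}=T$. It follows that $|L\cap L'|\le1$.

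Suppose the sum is not direct, and take a relation $\sum_Lt_L=0$ with the smallest positive number of nonzero terms. By (\ref{eq:diff}), $\sum_Lb_Lt_L=0$ for each $y\in T^\perp$. By minimality, $b_L$ is therefore the same for all $L$ with $t_L\ne0$. Two of these lines, say $L$ and $L'$, must meet, and then $a_L=a_{L'}$ as well. As $y$ was arbitrary, this contradicts the previous paragraph.

(b) The first assertion follows by considering $S(\{a,b,v\})$ with $a,b\in L\cap N$ and $v\in L$. For the second, let $t=\sum_Lt_L\in T\cap\F^N$ and let $y\in T^\perp$ vanish on $N$. The vectors $\partial_wt$ are supported on $N$, so (\ref{eq:diff}) gives $\sum_Lb_Lt_L=0$. We also have
\[
0=y(w)t(w)=\sum_L(a_L+b_Lx_w)t_L(w)\qquad(w\in V),
\]
so $\sum_La_Lt_L=0$. By (a), $y$ vanishes on each line $L$ with $t_L\ne0$. On the other hand, if $v\notin N$ then $e_v\notin T+\F^N$ because $N$ is saturated, so $y$ can be chosen with $y(v)\neq0$. Thus $t_L\ne0$ implies $L\subseteq N$.
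\end{proof}

\subsection{Stresses}

For $f,g\in\F^V$ let $f\wedge g=fg^{\mathsf T}-gf^{\mathsf T}$. The wedge of two subspaces is the span of the wedges of their vectors. A skew-symmetric $V\times V$ matrix $\omega$ with rows $\omega^v$ satisfies
\begin{equation}\label{eq:rows}
\omega=\tfrac12\sum_{v\in V}e_v\wedge\omega^v .
\end{equation}
Its row space equals its column space and is denoted by $\im\omega$. Its \emph{support} is the set of edges $uv$ with $\omega_{uv}\ne0$. We call $\omega$ a \emph{stress} if $\omega\one=\omega x=0$. Stresses are the row dependencies of the $2$-hyperconnectivity matrix for the vectors $(1,x_v)$. Their rows lie in $S(V)$, so the support of a nonzero stress has minimum degree at least three.

The stresses supported on $K(A)$ form the space $S(A)\wedge S(A)$, of dimension $|K(A)|-2|A|+3$ when $|A|\ge2$. Those supported on $K(A;B)$ form the space $S(A)\wedge S(B)$. In particular, each copy of $K_4$ or $K_{3,3}$ carries a one-dimensional space of stresses, and by the degree bound their support is the whole copy.

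Let $\Omega(F)$ be the span of the stresses supported on the copies of $K_4$ and $K_{3,3}$ in $F$. If $X$ is complete or complete bipartite, then the spanning sets for $S(A)$ given above show that $\Omega(X)$ contains every stress supported on $X$. If in addition $X$ contains a cycle, then
\begin{equation}\label{eq:dim}
\dim\Omega(X)=|X|-2|V(X)|+c(X).
\end{equation}

We will use one result from the literature on stresses. Kalai, Nevo and Novik proved that a planar bipartite graph with generic vectors $p(v)\in\R^2$ has no nonzero edge weighting $\omega$ with $\sum_w\omega_{vw}p(w)=0$ at every vertex $v$. Rescaling each $p(v)$ to $(1,x_v)$ gives the following form.

\begin{theorem}[{\cite[Section 4]{KNN}}]\label{thm:planar}
No nonzero stress is supported on a planar bipartite graph.
\end{theorem}

\subsection{The blocks of a closed graph}

Put $\rho(F)=|F|-\dim\Omega(F)$. We say that $F$ is \emph{closed} if $\rho(F')>\rho(F)$ whenever $F\subsetneq F'\subseteq K(V)$. A triple space $T$ is \emph{adapted} to a graph $F$ if
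\begin{enumerate}
\item[(A1)] $N_F[v]$ is $T$-saturated for every $v\in V$, and
\item[(A2)] $S(N_F[u]\cap N_F[v])\subseteq T$ for all distinct $u,v\in V$.
\end{enumerate}
We first describe the graphs which have an adapted triple space, and then show that closed graphs are among them.

Suppose $T$ is adapted to $F$. For a line $L$, put $L^*=\{v\in V:L\subseteq N_F[v]\}$.

\begin{lemma}\label{lem:opposite}
If $|L^*|\ge3$, then $L^*$ is a line and $L^{**}=L$. Moreover $L$ and $L^*$ are equal or disjoint.
\end{lemma}

\begin{proof}
We have $L^*\subseteq N_F[u]$ for all $u\in L$. By (A2), $L^*$ lies in a line $L'$. By Lemma~\ref{lem:lines}(b), $L'\subseteq N_F[u]$ for all $u\in L$, so $L'=L^*$. The set $L^{**}$ contains $L$, so it is also a line and equals $L$. Finally suppose $v\in L\cap L^*$. For each $u\in L-v$ we have $u,v\in N_F[u]$, and hence $L\subseteq N_F[u]$. Thus $L\subseteq L^*$, and equality holds.
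\end{proof}

Each such pair $\{L,L^*\}$ determines a subgraph $X$ of $F$, namely $K(L)$ if $L=L^*$ and $K(L;L^*)$ otherwise. We call $X$ a \emph{block} of $F$, call $L$ and $L^*$ the \emph{lines of $X$}, and put $T_X=S(L)+S(L^*)$. A line belongs to at most one block, so the spaces $T_X$ are linearly independent. We will often use the fact that the neighbours in $X$ of any one vertex lie on a line of $X$.

For an arbitrary triple space $T$ and graph $F$, define
\[
D(T,F)=\sum_{v\in V}e_v\wedge\bigl(T\cap\F^{N_F[v]}\bigr).
\]
The matrices in this space are supported on $F$. Let $\Phi(\omega)=(\omega\one,\omega x)$. Since
\begin{equation}\label{eq:Phi}
\Phi(e_v\wedge t)=-(t,x_vt)\qquad(t\in S(V)),
\end{equation}
$\Phi$ maps $D(T,F)$ into $T\times T$.

\begin{lemma}\label{lem:blocks}
Let $T$ be adapted to $F$.
\begin{enumerate}
\item[(a)] The bodies of $F$ are its blocks other than triangles.
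\item[(b)] If $\omega=\sum_X\omega_X$, where $X$ runs over the blocks and $\omega_X\in\Omega(X)$, then $\im\omega_X\subseteq\im\omega\subseteq T$ for every $X$.
\item[(c)] $\Omega(F)=\bigoplus_X\Omega(X)=D(T,F)\cap\ker\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $K(A;B)\subseteq F$ with $|A|,|B|\ge3$, or $K(A)\subseteq F$ with $|A|\ge4$ and $B=A$. By (A2), $A$ lies in a line $L$, and by Lemma~\ref{lem:lines}(b), $B\subseteq L^*$. So the subgraph lies in a block. No block contains another, because distinct lines share at most one vertex.

(b) We have $\im\omega_X\subseteq T_X$, so $\im\omega\subseteq T$. Given $f\in\F^V$, the independence of the spaces $T_Y$ provides $f'\in\F^V$ such that $f'-f$ is orthogonal to $T_X$ and $f'$ is orthogonal to $T_Y$ for all $Y\neq X$. Then $\omega_Xf=\omega f'$.

(c) The first equality follows from (a) and (b). By (\ref{eq:rows}), each $\Omega(X)$ lies in $D(T,F)\cap\ker\Phi$. Conversely, let $\omega$ belong to this space. Choose a basis $(s_i)$ of $T$ with $s_i\in S(L_i)$ for lines $L_i$. By Lemma~\ref{lem:lines}(b), $\omega=\sum_if_i\wedge s_i$ with $f_i\in\F^{L_i^*}$. For $y\in\{\one,x\}$ we have $0=\omega y=-\sum_i\langle f_i,y\rangle s_i$, so $f_i\in S(L_i^*)$. Hence either $f_i=0$, or $L_i$ is a line of a block $X$ and $f_i\wedge s_i\in\Omega(X)$.
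\end{proof}

\begin{lemma}\label{lem:adapted}
Every closed graph has an adapted triple space.
\end{lemma}

\begin{proof}
For a triple space $T$ and a graph $G$, put $\sigma(T,G)=|G|+2\dim T-\dim D(T,G)$.

Let $F$ be closed, and let $T_0$ be the sum of the spaces $S(N_F[u]\cap N_F[v])$ over all $u\ne v$. For $s$ in such a space, both $e_u\wedge s$ and $e_v\wedge s$ lie in $D(T_0,F)$. By (\ref{eq:Phi}), $\Phi$ therefore maps $D(T_0,F)$ onto $T_0\times T_0$. The rows of a stress on a copy of $K_4$ or $K_{3,3}$ in $F$ lie in $T_0$, so the kernel of this map contains $\Omega(F)$ by (\ref{eq:rows}). Hence $\sigma(T_0,F)\le\rho(F)$.

Choose a pair $(T,G)$ with $G\supseteq F$ and $\sigma(T,G)\le\rho(F)$ which is maximal under componentwise inclusion. We show that $T$ is adapted to $G$. Suppose some $t\in T$ has exactly one nonzero entry outside $N_G[v]$, say at $w$. Adding $vw$ to $G$ adds the new matrix $e_v\wedge t$ to $D(T,G)$, so it does not increase $\sigma$. Suppose next that $A\subseteq N_G[u]\cap N_G[v]$ is a triple, with $u\ne v$, and that $S(A)$ is spanned by $s\notin T$. Adding $S(A)$ to $T$ adds $e_u\wedge s$ and $e_v\wedge s$ to $D(T,G)$. Their images under $\Phi$ are independent modulo $T\times T$, so again $\sigma$ does not increase. Both cases contradict maximality, and so (A1) and (A2) hold.

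Lemma~\ref{lem:blocks}(c) now gives $\dim D(T,G)\le2\dim T+\dim\Omega(G)$. Thus $\rho(G)\le\sigma(T,G)\le\rho(F)$, and $G=F$ because $F$ is closed.
\end{proof}

From now on we fix an adapted triple space for each closed graph, so that its blocks are defined.

\section{Submodularity and Unique Maximality}\label{sec:main}

\subsection{Locked systems}

Throughout this subsection $F$ is a closed graph with adapted triple space $T$. Let $U\subseteq V$. A \emph{system on $U$} is a family $\cP=(H_X:X\in\cB)$, where $\cB$ is a set of blocks of $F$ and $H_X=(V_X,E_X)$ is a subgraph of $X$ with $V_X\subseteq U$ and $|V_X|\ge3$. The members $H_X$ may have isolated vertices. We put $E(\cP)=\bigcup_{X\in\cB} E_X$ and
\[
\delta_U(\cP)=2|U|-|E(\cP)|+\sum_{X\in\cB}\bigl(|E_X|-2|V_X|+c(X)\bigr).
\]

\begin{lemma}\label{lem:count}
Let $U\subseteq V$.
\begin{enumerate}
\item[(a)] $\Omega(F)\cap\Omega(K(U))=\bigoplus_X\Omega(X[U])=\Omega(F[U])$, where $X$ runs over the blocks.
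\item[(b)] If $K(U)\subseteq F$, then $X[U]$ contains a cycle for at most one block $X$.
\item[(c)] Suppose $K(U)\not\subseteq F$. Let $\cB$ be a set of blocks which includes every $X$ with $\Omega(X[U])\ne0$, and such that $X[U]$ contains a cycle for each $X\in\cB$. Then the system $\cP=(X[U]:X\in\cB)$ has $\delta_U(\cP)\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\omega\in\Omega(F)$ is supported on $K(U)$, then Lemma~\ref{lem:blocks}(b) gives $\im\omega_X\subseteq\F^U$, so $\omega_X\in\Omega(X[U])$. Hence the first space lies in the second. The second lies in the third and the third in the first.

(b) We may assume $|U|\ge3$. By (A2), $U$ lies in a line $L$. If $X[U]$ contains a cycle, then a line of $X$ has two vertices in $U$, and this line must be $L$.

(c) By closedness, (a) and (\ref{eq:dim}),
\begin{align*}
0<\rho(F\cup K(U))-\rho(F)&\le|K(U)|-|F[U]|-\dim\Omega(K(U))+\dim\Omega(F[U])\\
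&=2|U|-3-|F[U]|+\sum_{X\in\cB}\dim\Omega(X[U])\ \le\ \delta_U(\cP)-3.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:dense}
Let $\cP$ be a system on $U$ in which every member has minimum degree at least three and every vertex of $U$ lies in at least two members. Then $\delta_U(\cP)\le0$.
\end{lemma}

\begin{proof}
For $v\in V_X$ let $N_X(v)$ be the set of neighbours of $v$ in $H_X$. Let $N(v)$ be the union of these sets, and put
\[
\kappa(v)=|N(v)|-\sum_{X:\,v\in V_X}(|N_X(v)|-2).
\]
The sets $N_X(v)$ lie on distinct lines, so the spaces $S(N_X(v))$ are independent subspaces of $T\cap S(N(v))$. There are at least two such sets, so $N(v)$ is not contained in a line, and $T\cap S(N(v))$ has dimension at most $|N(v)|-3$. Hence $\kappa(v)\ge3$.

Counting degrees gives $\frac12\sum_v\kappa(v)=|E(\cP)|-\sum_X(|E_X|-|V_X|)$, and therefore
\[
\delta_U(\cP)=\sum_{v\in U}\Bigl(2-\frac{\kappa(v)}2-\sum_{X:\,v\in V_X}\Bigl(1-\frac{c(X)}{|V_X|}\Bigr)\Bigr).
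\]
We have $|V_X|\ge4$, and $|V_X|\ge6$ if $X$ is bipartite. So $1-c(X)/|V_X|\ge\frac14$, and the term for each $v$ is at most $2-\frac32-\frac12=0$.
\end{proof}

A system $\cP$ is \emph{locked} if it is nonempty, every member has minimum degree at least two, and every edge of $E(\cP)$ lies in at least two members. In particular a locked system has at least two members.

\begin{lemma}\label{lem:locked}
A closed graph has no locked system.
\end{lemma}

\begin{proof}
Suppose otherwise, and let $U$ be a minimal set which carries a locked system. By Lemma~\ref{lem:count}(b), $K(U)\not\subseteq F$. Say that $\cP$ \emph{contains} $\cP'$ if each member of $\cP'$ is a subgraph of a member of $\cP$ indexed by the same block. Apply Lemma~\ref{lem:count}(c) to the set of all blocks $X$ for which $X[U]$ contains a cycle. This gives a system $\cP=(H_X:X\in\cB)$ on $U$ which contains a locked system and has $\delta_U(\cP)\ge4$. Among all systems with these two properties, choose $\cP$ to minimise $\sum_X(|V_X|+|E_X|)$, and write $E=E(\cP)$.

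Neither of the following operations decreases $\delta_U$.
\begin{enumerate}
\item[(O1)] Given a vertex of degree at most two in $H_X$, delete it from $H_X$ if $|V_X|\ge4$, and discard the whole member $H_X$ if $|V_X|=3$.
\item[(O2)] Delete from $H_X$ an edge which lies in no other member.
\end{enumerate}
For the second case of (O1), note that $|E_X|-6+c(X)\le0$ when $|V_X|=3$. Every locked system contained in $\cP$ survives (O2), and also survives (O1) at a vertex of degree at most one. By the choice of $\cP$ no such operation is available, so $\cP$ is itself locked. Each component of $(U,E)$ which has an edge carries a locked system. By the minimality of $U$, the graph $(U,E)$ is therefore connected. In particular every vertex of $U$ lies in at least two members.

By Lemma~\ref{lem:dense}, some member $H_Y$ has a vertex $v$ of degree two. Applying (O1) there gives a system $\cP'$ with $\delta_U(\cP')\ge4$. By the choice of $\cP$, the system $\cP'$ contains no locked system.

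Let $Z$ be the space of all $(z_X)_{X\in\cB}$ such that $z_X$ belongs to the binary cycle space of $H_X$ and $\sum_Xz_X=0$. The nonzero entries of a nonzero element of $Z$ form a locked system. If $z_Y$ omits a fixed edge of $H_Y$ at $v$, then it avoids $v$, and this locked system would be contained in $\cP'$. Hence $\dim Z\le1$. Now $Z$ is the kernel of a linear map into the cycle space of $(U,E)$, which has dimension $|E|-|U|+1$. The cycle space of $H_X$ has dimension at least $|E_X|-|V_X|+1$. Therefore
\[
\chi:=|U|-|E|+\sum_X(|E_X|-|V_X|+1)\le1+\dim Z\le2 .
\]
Since every edge lies in at least two members,
\[
4\le\delta_U(\cP)=2\chi+|E|+\sum_X\bigl(c(X)-2-|E_X|\bigr)\le2\chi+\sum_X\Bigl(c(X)-2-\frac{|E_X|}2\Bigr).
\]
A term of the last sum is negative if $X$ is complete. If $X$ is bipartite it is at most zero, with equality only when $H_X$ is a $4$-cycle. So equality holds throughout: $\chi=2$, every member is a $4$-cycle in a bipartite block, and every edge lies in exactly two members. In particular $|E|=2|U|-4$.

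Take one square for each member, and glue together each pair of sides which represent the same edge. The result is a closed surface. It is connected, since its components give independent elements of $Z$. Its vertices map onto $U$, so its Euler characteristic is at least $\chi=2$. Hence it is a sphere and its vertices correspond bijectively to $U$. Thus $(U,E)$ is a plane graph with all faces of length four, and so it is bipartite. Let $A$ and $B$ be its sides and put $K=K(A;B)$.

By (\ref{eq:dim}), $\dim\Omega(K)=|K\setminus E|$. By Theorem~\ref{thm:planar}, an element of $\Omega(K)$ is determined by its entries on $K\setminus E$. So these entries, which include those on $K\setminus F$, can be prescribed freely. It follows that $\dim\Omega(F\cup K)\ge\dim\Omega(F)+|K\setminus F|$, and closedness gives $K\subseteq F$.

Each $4$-cycle $H_X$ has two opposite vertices in $A$, and they lie on a line $L_X$ of $X$. Either $|A|=2$ or, by (A2), $A$ is contained in a line. In both cases Lemma~\ref{lem:lines}(a) shows that all the lines $L_X$ coincide. Then $|\cB|=1$, a contradiction.
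\end{proof}

\subsection{Intersections of stress spaces}

\begin{theorem}\label{thm:meet}
If $F$ and $F'$ are closed, then $\Omega(F)\cap\Omega(F')=\Omega(F\cap F')$.
\end{theorem}

\begin{proof}
Let $T$ and $T'$ be the adapted triple spaces, and put $W=\Omega(F)\cap\Omega(F')$. Clearly $\Omega(F\cap F')\subseteq W$.

\begin{claim}\label{clm:split}
Let $\omega\in W$, and let $\omega=\sum_X\omega_X$ be its decomposition over the blocks of $F$. Then $\omega_X\in W$ for every $X$.
\end{claim}

\begin{proof}
Applying Lemma~\ref{lem:blocks}(b) to $F$ and to $F'$ gives $\im\omega_X\subseteq\im\omega\subseteq T'$. Let $H_X$ consist of the edges in the support of $\omega_X$ which are not in $F'$. The edges of $H_X$ at $v$ correspond to the nonzero entries of row $v$ of $\omega_X$ outside $N_{F'}[v]$. This row lies in $T'$, so by (A1) no vertex has degree one in $H_X$. Since $\omega$ vanishes outside $F'$, every edge of $H_X$ also lies in $H_{X'}$ for another block $X'$ of $F$. So the nonempty graphs $H_X$, if there were any, would form a locked system, contrary to Lemma~\ref{lem:locked}.

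Thus row $v$ of $\omega_X$ lies in $T'\cap\F^{N_{F'}[v]}$ for every $v$. By (\ref{eq:rows}) and Lemma~\ref{lem:blocks}(c), $\omega_X\in D(T',F')\cap\ker\Phi=\Omega(F')$.
\end{proof}

By the claim, it is enough to consider $\omega\in W\cap\Omega(X)$ for a block $X$ of $F$. Write $\omega=\sum_Y\omega_Y$ over the blocks $Y$ of $F'$. Claim~\ref{clm:split}, with $F$ and $F'$ exchanged, gives $\omega_Y\in\Omega(F)$. We also have $\im\omega_Y\subseteq\im\omega\subseteq T_X$. By Lemma~\ref{lem:blocks}(b), the component of $\omega_Y$ in any other block $X'$ of $F$ has its image in $T_X\cap T_{X'}=0$. Hence $\omega_Y$ is a stress supported on $X\cap Y$.

The graph $X\cap Y$ is complete, complete bipartite, or a vertex-disjoint union of two complete bipartite graphs. The restriction of a stress to a connected component is again a stress, so every stress supported on $X\cap Y$ belongs to $\Omega(X\cap Y)$. Therefore $\omega\in\Omega(F\cap F')$.
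\end{proof}

\subsection{Proper sequences and the rank function}

The next lemma links $\rho$ to $\val_\cX$. As in the proof of \cite[Theorem 6.9]{JT}, the sequence is built one vertex at a time.

\begin{lemma}\label{lem:sequence}
Every closed graph $F$ contains a proper $\cX$-sequence of length $\dim\Omega(F)$.
\end{lemma}

\begin{proof}
We show by induction on $|U|$ that $F[U]$ contains a proper sequence of length $\dim\Omega(F[U])$. This is trivial for $U=\emptyset$. Otherwise, let $\cB$ be the set of blocks $X$ with $\Omega(X[U])\ne0$. The graphs $X[U]$ with $X\in\cB$ have minimum degree at least three. Some $v\in U$ lies in at most one of them: this follows from Lemma~\ref{lem:count}(b) if $K(U)\subseteq F$, and from Lemmas~\ref{lem:count}(c) and~\ref{lem:dense} otherwise.

Take a sequence for $U-v$. If $v$ lies in none of these graphs, then $\Omega(F[U])=\Omega(F[U-v])$ by Lemma~\ref{lem:count}(a), and we are done. Suppose $v$ lies in $X[U]$, where $X\in\cB$, and has neighbours $w_1,\dots,w_d$ there. Lemma~\ref{lem:count}(a) and (\ref{eq:dim}) give
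\[
\dim\Omega(F[U])=\dim\Omega(F[U-v])+d-2 .
\]
For $i=3,\dots,d$, append a copy of $K_4$ or $K_{3,3}$ in $X[U]$ in which the neighbours of $v$ are $w_1,w_2,w_i$. The edge $vw_i$ is new at step $i$, so the sequence remains proper.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $G\subseteq K(V)$ put $r(G)=\min\{\rho(F):F\supseteq G\}$. A maximal graph $F$ attaining this minimum is closed. Lemma~\ref{lem:sequence} then gives $\val_\cX(G)\le\rho(F)=r(G)$. Conversely, let $(X_1,\dots,X_k)$ be proper. Nonzero stresses on $X_1,\dots,X_k$ are linearly independent, since each is nonzero on an edge where the earlier ones vanish. Hence $r(G)\le|G\cup X_1\cup\dots\cup X_k|-k$. This proves that $r=\val_\cX$.

Given $G$ and $G'$, choose closed graphs $F\supseteq G$ and $F'\supseteq G'$ attaining $r(G)$ and $r(G')$. We have $\Omega(F\cup F')\supseteq\Omega(F)+\Omega(F')$, so Theorem~\ref{thm:meet} gives
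\[
r(G\cup G')+r(G\cap G')\le\rho(F\cup F')+\rho(F\cap F')\le\rho(F)+\rho(F')=r(G)+r(G').
\]
Thus $r$ is submodular. It is also non-decreasing with $0\le r(G)\le|G|$, so it is the rank function of a matroid $\cM$.

Suppose $G$ supports no nonzero stress. For $F\supseteq G$, an element of $\Omega(F)$ is determined by its entries on $F\setminus G$, so $\rho(F)\ge|G|$. Hence $G$ is independent. In particular,
\begin{equation}\label{eq:deg}
\text{a graph with no subgraph of minimum degree at least three is independent in $\cM$.}
\end{equation}
Copies of $K_4$ and $K_{3,3}$ are dependent, so by (\ref{eq:deg}) they are circuits. By Lemma~\ref{lem:upper}, $\cM$ is the unique maximal $\cX$-matroid.

Finally let $F$ be a flat, and let $F'\supseteq F$ be closed with $\rho(F')=r(F)$. Then $r(F')=r(F)$, so $F'=F$. Thus $F$ is closed and has rank $\rho(F)$, which equals (\ref{eq:flatrank}) by Lemma~\ref{lem:blocks} and (\ref{eq:dim}).
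\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Let $\cM$ be the matroid of Theorem~\ref{thm:main} on $K_{m+n}$, with rank function $r$, and put $K=K_{m,n}$. We have $r(K)\le\rho(K)=2m+2n-4$. For any edge $e\notin K$, the graph $K+e$ has a spanning subgraph which is built from $e$ by repeatedly adding a vertex of degree two. By (\ref{eq:deg}), $r(K+e)\ge2m+2n-3$. So $K$ is a flat of rank $2m+2n-4$.

Let $G\subseteq K$, and let $F\supseteq G$ be closed with $\rho(F)=r(G)$. Then $r(F)=r(G)$, so $F\subseteq K$. The sequence given by Lemma~\ref{lem:sequence} therefore consists of copies of $K_{3,3}$ in $K$, and $\val_{K_{3,3}}(G)\le r(G)$. As $\cM|K$ is a $K_{3,3}$-matroid, Lemma~\ref{lem:upper} shows that equality holds and that $\cM|K$ is the unique maximal one.
\end{proof}

A \emph{tensor product} of matroids $\cM_1$ and $\cM_2$ on $E_1$ and $E_2$ is a matroid on $E_1\times E_2$ in which each set $A_1\times A_2$ has rank $r_{\cM_1}(A_1)r_{\cM_2}(A_2)$. Write $U_{k,n}$ for the uniform matroid of rank $k$ on $n$ elements.

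\begin{corollary}\label{cor:mason}
For all $m,n\ge3$, the tensor products of $U_{m-2,m}$ and $U_{n-2,n}$ have a greatest element in the weak order.
\end{corollary}

\begin{proof}
These tensor products are exactly the duals of the $K_{3,3}$-matroids on $K_{m,n}$ of rank $2m+2n-4$; see \cite{CJJT} and \cite[Section 2]{T}. Duality preserves the weak order between matroids of equal rank, so Theorem~\ref{thm:bip} applies.
\end{proof}

\section{Examples of Non-uniqueness}\label{sec:neg}

Tyomkyn \cite{T} obtained matroids above the generic ones by relaxing a circuit-hyperplane. We truncate before relaxing, and choose the circuit so that the resulting matroid and the generic one have no common upper bound.

\begin{lemma}\label{lem:relax}
Let $\cN$ be an $\cX$-matroid, and let $G$ be both a circuit and a flat of $\cN$, with $|G|>|X|$ for all $X\in\cX$. Suppose there are sets $F,F'\supseteq G$ with
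\[
\val_\cX(F)\le|G|,\qquad\val_\cX(F')\le|G|,\qquad r_\cN(F\cup F')>|G|.
\]
Then there are at least two maximal $\cX$-matroids.
\end{lemma}

\begin{proof}
The set $G$ is a circuit-hyperplane of the truncation of $\cN$ to rank $|G|$. Relaxing it \cite[Section 1.5]{O} makes $G$ a base and preserves all other circuits, so it gives an $\cX$-matroid $\cN'$. Suppose an $\cX$-matroid $\cM$ lies above both $\cN$ and $\cN'$. Then $G$ is independent in $\cM$, and by Lemma~\ref{lem:upper} it spans both $F$ and $F'$. Hence $r_\cM(F\cup F')=|G|<r_\cN(F\cup F')$, a contradiction.
\end{proof}

\subsection{Rooted $K_{3,4}$-matroids and their cones}

The matroid $\cR^{k,\ell}_{m,n}$ on $K(U;W)$ can be described as follows. Choose generic maps $p:U\to\R^k$ and $q:W\to\R^\ell$. Given linear forms $f_u$ on $\R^\ell$ for $u\in U$ and $g_w$ on $\R^k$ for $w\in W$, the \emph{strain} of $uw$ is $f_u(q(w))-g_w(p(u))$. The strains are linear functions of $(f,g)$, and they represent the matroid. A \emph{motion} of a graph is a choice of $(f,g)$ with zero strain on all its edges. The linear dependencies are the $U\times W$ matrices $\omega$ with $\sum_w\omega_{uw}q(w)=0$ for all $u$ and $\sum_u\omega_{uw}p(u)=0$ for all $w$. Hence, in a circuit, vertices of $U$ have degree at least $\ell+1$ and vertices of $W$ have degree at least $k+1$.

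Take $k=2$ and $\ell=3$. Let $U=\{a_1,a_2,b_1,b_2,c\}\cup R$ and $W=A\cup B\cup C_1\cup C_2$ be disjoint unions with $|R|=|A|=|B|=2$ and $|C_1|=|C_2|=3$. Put $Q_i=\{a_i,b_i,c\}$ and define
\begin{gather*}
G_0=K(R;A\cup B),\qquad G_1=K(Q_1;C_1),\qquad G_2=K(Q_2;C_2),\\
G=G_0\cup G_1\cup G_2\cup K(\{a_1,a_2\};A)\cup K(\{b_1,b_2\};B),\\
F=G\cup K(\{a_1,a_2,c\};B),\qquad F'=G\cup K(\{b_1,b_2,c\};A).
\end{gather*}
Then $|G|=34$ and $|F|=|F'|=40$.

\begin{lemma}\label{lem:example}
The graph $G$ is a circuit and a flat of $\cR^{2,3}_{7,10}$, and $F\cup F'$ has rank $35$. Each of $F$ and $F'$ contains a proper sequence of six rooted copies of $K_{3,4}$.
\end{lemma}

\begin{proof}
For $F$, take the four graphs $K(Q_i;C_i+w)$ with $i=1,2$ and $w\in B$, followed by the two graphs $K(R+a_i;A\cup B)$. The sequence for $F'$ is symmetric.

Consider a motion of $G$. On each $G_i$ it has the form $f_u=M_i(p(u),\cdot)$, $g_w=M_i(\cdot,q(w))$ for a bilinear form $M_i$ on $\R^2\times\R^3$. Indeed, two of the $f_u$ determine $M_i$, and the edges of $G_i$ then determine the rest. After subtracting a motion of $K(U;W)$, and these form a space of dimension six, we may assume $M_0=0$.

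Let $\alpha$ and $\beta$ be nonzero linear forms vanishing on $q(A)$ and $q(B)$ respectively. For $i=1,2$, let $\phi_i$ and $\psi_i$ be the linear forms which vanish at $p(b_i)$ and $p(a_i)$ respectively and equal $1$ at $p(c)$. The edges from $a_i$ to $A$ and from $b_i$ to $B$ say that $M_i=\lambda_i\,\phi_i\otimes\alpha+\mu_i\,\psi_i\otimes\beta$ for some scalars $\lambda_i,\mu_i$. The only remaining condition is that $M_1$ and $M_2$ give the same $f_c$. This means that $\lambda_1=\lambda_2=:\lambda$ and $\mu_1=\mu_2=:\mu$. So the motions of $G$ form a space of dimension eight, and $G$ has rank $3\cdot7+2\cdot10-8=33$.

Put $\phi_0=\psi_0=0$. If $u\in V(G_i)$ and $w\in V(G_j)$, the strain of $uw$ is
\[
\lambda\,(\phi_i-\phi_j)(p(u))\,\alpha(q(w))+\mu\,(\psi_i-\psi_j)(p(u))\,\beta(q(w)).
\]
This is a nonzero multiple of $\lambda$ on $F\setminus G$, and a nonzero multiple of $\mu$ on $F'\setminus G$. Every other edge $uw\notin G$ has $w\in C_j$ and $u\notin Q_j$ for some $j\in\{1,2\}$. Both coefficients are then nonzero, by genericity and because the kernels of $\phi_1-\phi_2$ and $\psi_1-\psi_2$ are spanned by $p(c)$. Hence $G$ is a flat and $F\cup F'$ has rank $35$.

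Since $G$ has nullity one, it contains a unique circuit, and this circuit is a union of orbits of the automorphisms of $G$. These act transitively on each of four classes of edges: those at $c$, the other edges of $G_1\cup G_2$, the eight edges outside $G_0\cup G_1\cup G_2$, and $G_0$. Apply the degree bounds at a vertex of $C_1$, at $a_1$, and at a vertex of $A$. They show that the circuit contains both or neither of any two consecutive classes in this list. So the circuit is $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}(a) and (b)]
We use bipartite coning, as in \cite[Lemma 3.12]{KNN} and \cite{T}. Add to $U$ a vertex $u_0$ adjacent to all of $W$, and increase $k$ by one. After a change of coordinates, $u_0$ has the vector $(0,\dots,0,1)$ and each $u\in U$ has the vector $(p(u),z_u)$, with the $z_u$ generic. The dependencies of the cone over a graph $H\subseteq K(U;W)$ are obtained from the dependencies $\omega$ of $H$ by putting $\omega_{u_0w}=-\sum_uz_u\omega_{uw}$. So coning preserves the nullity of every $H$, and hence takes flats to flats. By the genericity of $z$, it also takes circuits which cover $W$ to circuits. The cones over the members of a proper sequence, each taken on its own vertex set, again form a proper sequence. The same statements hold with the two sides exchanged.

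Cone $G$, $F$ and $F'$ a total of $k-2$ times on one side and $\ell-3$ times on the other, keeping the same names. Now $|U|=k+5$ and $|W|=\ell+7$. The graph $G$ is a circuit and a flat, $|F|=|F'|=|G|+6$, and $F\cup F'$ has rank $|G|+1$. The sequences of length six give $\val(F),\val(F')\le|G|$. The degree bound gives $|G|>(k+1)(\ell+1)$. Adding further vertices to the host graph keeps $G$ a flat, since circuits have no vertex of degree one. Lemma~\ref{lem:relax} now gives (a).

For (b), take $k=\ell=d$. The matroid $\cH_n^d$ is represented by the strains $\langle y_u,p(v)\rangle-\langle y_v,p(u)\rangle$, where $y_v\in\R^d$ and $p$ is generic. Its restriction to $K(U;W)$ is therefore the birigidity matroid. For a generic $d\times d$ matrix $M$, put $y_u=Mp(u)$ for $u\in U$ and $y_w=M^{\mathsf T}p(w)$ for $w\in W$, and choose the other $y_v$ generically. The edges with zero strain are exactly those of $K(U;W)$. Hence $K(U;W)$, and with it $G$, is a flat of $\cH^d_n$. Since $|G|>(d+1)^2\ge\binom{d+2}2$, Lemma~\ref{lem:relax} applies again.
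\end{proof}

\subsection{$\{K_5,K_{3,3}\}$-matroids}

The symmetric completion matroid $\cI^2_n$ is represented by the strains $\langle y_u,p(v)\rangle+\langle y_v,p(u)\rangle$, where $y_v\in\R^2$ and $p$ is generic. It is a $\{K_5,K_{3,3}\}$-matroid \cite[Section 6.3]{JT}, and its circuits have minimum degree at least three. Our example is the cone over two disjoint $4$-cycles, the graph used for $\{K_4,K_{2,3}\}$-matroids in the proof of \cite[Theorem 5.4]{JT}.

\begin{proof}[Proof of Theorem~\ref{thm:neg}(c)]
Let $G$ be the union of two wheels with a common hub $h$ and disjoint rims $K(A_i;B_i)$, where $|A_i|=|B_i|=2$ for $i=1,2$. Then $|G|=16$. Put
\[
F=G\cup K(A_1\cup A_2;B_1\cup B_2),\qquad F'=G\cup K(A_1\cup B_2;B_1\cup A_2).
\]
Both graphs are copies of $K_{1,4,4}$, with $24$ edges. In each, a spanning $K_{5,4}$ contains a proper sequence of six copies of $K_{3,3}$, obtained by fixing two vertices on each side. The four remaining edges at $h$ allow two more copies to be appended. So $\val(F),\val(F')\le16$.

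Choose $z\neq0$ orthogonal to $p(h)$. Given scalars $\lambda_1,\lambda_2$, let $\theta_v=\lambda_i$ on $A_i$ and $\theta_v=-\lambda_i$ on $B_i$. Put $y_h=0$ and $y_v=\theta_v\langle z,p(v)\rangle z$ on the rims. Edges at $h$ have zero strain, and any other edge $uv$ on $V(G)$ has strain $(\theta_u+\theta_v)\langle z,p(u)\rangle\langle z,p(v)\rangle$. This vanishes identically exactly when $uv\in G$, so $G$ is a flat.

Rotating every $p(v)$ through a right angle gives a further motion, with zero strain on all edges. So $G$ has rank at most $18-3=15$ and contains a circuit. By the degree bound this circuit is a wheel or $G$. Each wheel is a proper subgraph of $K_5$, so $G$ is a circuit. The strain is a nonzero multiple of $\lambda_1-\lambda_2$ on $F\setminus G$ and of $\lambda_1+\lambda_2$ on $F'\setminus G$. Hence $F\cup F'$ has rank $17$, and Lemma~\ref{lem:relax} applies.
\end{proof}

We have not determined the smallest ground sets on which uniqueness fails in Theorem~\ref{thm:neg}. We also do not know whether the rank functions in Theorems~\ref{thm:main} and~\ref{thm:bip} can be evaluated in polynomial time.

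\end{document}
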